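\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\m}{\mathfrak m}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Hom}{Hom}

\title[An eigenvector proof of Higashitani's theorem]
{An eigenvector proof of Higashitani's theorem on almost Gorenstein homogeneous domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higashitani characterized the almost Gorenstein homogeneous domains of socle degree
$s=2,3$ by their $h$-vectors, and showed that $h_s=1$ for every such domain with
$s\ge 2$. His proof uses the uniform position theorem and $1$-generic maps, and it
assumes characteristic zero. We replace this machinery by the existence of an
eigenvector of one linear map. The resulting proof works over an algebraically closed
field of any characteristic.
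\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[R_1]$ be a Cohen--Macaulay homogeneous algebra of dimension $d$ over a field
$k$, with graded maximal ideal $\m$ and Hilbert series
\[
H_R(t)=\frac{h_0+h_1t+\dots+h_st^s}{(1-t)^d},\qquad h_0=1,\quad h_s\neq0 .
\]
Let $K=\omega_R(-a(R))$ be its canonical module, shifted to begin in degree $0$.
Write $\mu(M)$ for the minimal number of generators of a graded module $M$ and $e(M)$
for its multiplicity, with $e(0)=0$. Following Goto, Takahashi and Taniguchi
\cite{GTT}, the ring $R$ is \emph{almost Gorenstein} if there is an injective
$R$-linear map $R\to K$ of degree $0$ whose cokernel $C$ satisfies $\mu(C)=e(C)$.

\begin{theorem}\label{main}
Let $k$ be algebraically closed, of any characteristic.
\begin{enumerate}
\item[(A)] If $R$ is an almost Gorenstein domain and $s\ge2$, then $h_s=1$.
\item[(B)] If there is an injective $R$-linear map $R\to K$ of degree $0$, and
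$h_i=h_{s-i}$ for $0\le i<\lfloor s/2\rfloor$, then $R$ is almost Gorenstein.
\item[(C)] Let $R$ be a domain. If $s=2$, then
\[
R\text{ is almost Gorenstein}\iff R\text{ is Gorenstein}\iff h_2=1 .
\]
If $s=3$, then $R$ is almost Gorenstein if and only if $h_3=1$.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
For $k$ algebraically closed of characteristic zero, (A), (B) and (C) are
Theorems 4.7, 3.1 and 4.4 of Higashitani \cite{H}. Part (B) is a short Hilbert series
computation. The difficulty lies in the necessity of $h_s=1$ in (A) and (C).
Higashitani deduces it from a bound on the number of generators of $\omega_R$ in each
degree \cite[Theorem 4.2 and its proof]{H}. Following Yanagawa \cite{Y}, the proof of
that bound uses
\begin{enumerate}
\item Bertini's theorem, to cut $\operatorname{Proj}R$ down to an integral curve;
\item Harris's uniform position theorem for a general hyperplane section of the curve,
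which is where characteristic zero is needed;
\item the $1$-genericity of multiplication on the canonical module of points in uniform
position \cite[Proposition 1.5]{Y};
\item the lower bound for the dimension of the image of a $1$-generic map \cite{E}.
\end{enumerate}
I know of no other proof in the literature. Miyashita \cite{M} quotes (A) with the
characteristic zero hypothesis. Hatasa and Matsushita \cite[Theorem 2.3]{HM} transfer
it from characteristic zero to other fields for normal affine semigroup rings, whose
$h$-vector and type do not depend on the field.

\subsection*{What is new}
The new contribution is the proof of (A) in Section~\ref{proof}. It uses none of
(1)--(4), and no bound on the generators of $\omega_R$. We fix one arbitrary linear
Artinian reduction, let the embedding $R\to K$ vary, and compare two embeddings by
taking an eigenvector. The only results we quote are the textbook facts at the start of
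Section~\ref{prelim}. As a by-product, (A) and (C) hold in positive characteristic,
which appears to be new in this generality.

The preparatory Lemma~\ref{coker} is assembled from known arguments, and we prove it in
full. The use of the cokernel $C$ goes back to Stanley \cite{S}; see also
\cite[Lemma 3.1]{GTT}. That the choice of embedding does not matter is observed in
\cite[Corollary 2.7]{H}. For a single embedding, the last conclusion of the lemma says
that the Artinian reduction is weakly almost Gorenstein in the sense of Dao, Kobayashi
and Takahashi \cite{DKT}. The short proof of (B) is essentially Higashitani's.

\section{The cokernel}\label{prelim}

In this section $k$ may be any infinite field. Besides the depth lemma, we use two
standard facts; see \cite[Sections 1.5, 3.3, 3.6 and 4.1]{BH}.

\smallskip
\noindent\textbf{Linear parameters.}
Let $M\ne0$ be a finitely generated graded module of dimension $n$ over a homogeneous
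$k$-algebra. Then $n$ is the order of the pole of $H_M(t)$ at $t=1$, and $e(M)$ is the
value of $(1-t)^nH_M(t)$ at $t=1$. There are linear forms $\by=y_1,\dots,y_n$ with
$\dim_kM/\by M<\infty$. If $M$ is Cohen--Macaulay, every such sequence is $M$-regular.
Hence $H_{M/\by M}(t)=(1-t)^nH_M(t)$ and $e(M)=\dim_kM/\by M$.

\smallskip
\noindent\textbf{The canonical module.}
The module $K$ is maximal Cohen--Macaulay. In particular, it is torsion-free if $R$ is
a domain. The ring $R$ is Gorenstein if and only if $K\cong R$ as graded modules. If
$\bx=x_1,\dots,x_d$ is a linear system of parameters of $R$ and $A=R/\bx R$, then
\[
W:=K/\bx K\cong\Hom_k(A,k)(-s).
\]

\smallskip
Fix $\bx$, and hence $W$, once and for all. The space $W_i$ is dual to $A_{s-i}$, so
$\dim_kW_i=h_{s-i}$. We identify $K_0$ with $W_0$, a space of dimension $h_s$. A linear
functional on $A$ is killed by $\m$ exactly when it vanishes on $\m A$. Thus the socle
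of $W$ lies in degree $s$:
\begin{equation}\label{socle}
\{z\in W:\m z=0\}=W_s .
\end{equation}

An injection $R\to K$ of degree $0$ is given by an element $u\in K_0$ with zero
annihilator. Its cokernel is $C_u=K/Ru$.

\begin{lemma}\label{coker}
Let $u\in K_0$ have zero annihilator.
\begin{enumerate}
\item[(a)] We have $\mu(C_u)=\mu(K)-1$ and
\begin{equation}\label{series}
H_{C_u}(t)=\frac{\sum_{i=0}^s(h_{s-i}-h_i)t^i}{(1-t)^d}.
\end{equation}
In particular, $\mu(C_u)$ and $e(C_u)$ do not depend on $u$.
\item[(b)] We have $\mu(C_u)\le e(C_u)$. If equality holds, then $\m W=\m u$ in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $u$ is nonzero and of lowest degree, so $u\notin\m K$. This gives the
first formula. The second follows from $H_{C_u}=H_K-H_R$ and $H_K=H_W/(1-t)^d$.

(b) Put $C=C_u$. If $C=0$, then $W=Ru$ and both claims are clear. Let $C\ne0$. The
numerator in \eqref{series} vanishes at $t=1$, so $\dim C\le d-1$. The depth lemma,
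applied to $0\to R\to K\to C\to0$, gives $\operatorname{depth}C\ge d-1$. So $C$ is
Cohen--Macaulay of dimension $d-1$.

Since $C$ is finitely generated over $k[\bx]$, it has a system of parameters $\by$
consisting of $k$-linear combinations of $x_1,\dots,x_d$ (empty if $d=1$). Then
\[
\by C\subseteq\bx C\subseteq\m C .
\]
The first of these subspaces of $C$ has codimension $e(C)$, and the last has
codimension $\mu(C)$. Hence $\mu(C)\le e(C)$. If equality holds, then $\m$ kills
$C/\bx C=W/Ru$, that is, $\m W\subseteq Ru$. As $\m W$ lies in positive degrees, this
gives $\m W=\m u$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[Proof of \textup{(A)}]
Since $R$ is a domain, every nonzero $u\in K_0$ has zero annihilator. The equality
$\mu(C_u)=e(C_u)$ holds for one such $u$, hence for all of them by
Lemma~\ref{coker}(a). From now on we compute in $W$. By Lemma~\ref{coker}(b),
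\begin{equation}\label{all}
\m u=\m W\qquad\text{for every nonzero }u\in W_0 .
\end{equation}

Fix a nonzero $u\in W_0$, and let $v\in W_0$. We show that $v\in ku$.

By \eqref{socle}, $R_1u\neq0$. Choose a subspace $V\subseteq R_1$ that is mapped
isomorphically onto $R_1u$ by $f\mapsto fu$. By \eqref{all}, $R_1v\subseteq R_1u$, so
there is a linear map $T\colon V\to V$ with $fv=T(f)u$ for all $f\in V$. Since $k$ is
algebraically closed, $T$ has an eigenvector $f$, say with eigenvalue $\lambda$. Put
$w=v-\lambda u$. Then
\[
fu\ne0\qquad\text{and}\qquad fw=0 .
\]
If $w\neq0$, then $\m u=\m w$ by \eqref{all}, and therefore
\[
\m(fu)=f(\m u)=f(\m w)=\m(fw)=0 .
\]
So $fu$ is a nonzero socle element of degree $1$. This contradicts \eqref{socle},
because $s\ge2$. Hence $v=\lambda u$, and $h_s=\dim_kW_0=1$.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
Let $C$ be the cokernel of the given injection. Put $q=\lfloor s/2\rfloor$ and
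$c=h_{s-q}-h_q$, so that $c=0$ when $s$ is even. By hypothesis, \eqref{series} reduces
to
\[
H_C(t)=\frac{c\,t^q}{(1-t)^{d-1}} .
\]
If $c=0$, then $C=0$, so $R$ is Gorenstein and in particular almost Gorenstein.
Otherwise $e(C)=c$, and the lowest nonzero component $C_q$ has dimension $c$. Thus
$\mu(C)\ge e(C)$, and Lemma~\ref{coker}(b) gives equality.
\end{proof}

\begin{proof}[Proof of \textup{(C)}]
Let $s\in\{2,3\}$. If $R$ is almost Gorenstein, then $h_s=1$ by (A). Conversely, let
$h_s=1$. Any nonzero element of $K_0$ gives an injection $R\to K$, and the only equality
required in (B) is $h_0=h_s$. So $R$ is almost Gorenstein. If $s=2$, then $c=0$ in the
proof of (B), so $R$ is even Gorenstein. Finally, a Gorenstein ring is almost
Gorenstein, with $C=0$.
\end{proof}

\section{The hypothesis on the field}

Algebraic closedness was used only to find the eigenvector. Unlike the hypothesis on the
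characteristic, it cannot simply be dropped from (A) or (C).

Let $G=\mathbb Q(i)[X,Y]/(X^3-2Y^3)$ and
$R=\mathbb Q\oplus G_1\oplus G_2\oplus\cdots$. Then $R$ is a homogeneous domain of
dimension one over $\mathbb Q$, hence Cohen--Macaulay. Its Hilbert function is
$1,4,6,6,\dots$, so its $h$-vector is $(1,3,2)$. For any nonzero $u\in K_0$, formula
\eqref{series} gives $H_{C_u}(t)=1+t$, so $e(C_u)=2$.

Put $A=R/YR$. The socle of $A$ contains the two-dimensional space $A_2$. It also
contains the nonzero class of $iY$ in $A_1$, because $iY\m=Y\m$. Since $W$ is dual to
$A$, we get $\mu(K)=\dim_{\mathbb Q}\operatorname{soc}A\ge3$. Lemma~\ref{coker} now
gives $2\le\mu(C_u)\le e(C_u)=2$. Thus $R$ is an almost Gorenstein domain with $s=2$
and $h_s=2$.

\begin{thebibliography}{GTT}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition,
Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1998.

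\bibitem[DKT]{DKT} H. Dao, T. Kobayashi and R. Takahashi, \emph{Trace of canonical
modules, annihilator of Ext, and classes of rings close to being Gorenstein},
arXiv:2005.02263.

\bibitem[E]{E} D. Eisenbud, \emph{Linear sections of determinantal varieties},
Amer. J. Math. 110 (1988), 541--575.

\bibitem[GTT]{GTT} S. Goto, R. Takahashi and N. Taniguchi, \emph{Almost Gorenstein
rings -- towards a theory of higher dimension}, J. Pure Appl. Algebra 219 (2015),
2666--2712.

\bibitem[HM]{HM} Y. Hatasa and K. Matsushita, \emph{Almost Gorenstein edge rings of
bipartite graphs and their $h$-vectors}, arXiv:2611.01032.

\bibitem[H]{H} A. Higashitani, \emph{Almost Gorenstein homogeneous rings and their
$h$-vectors}, J. Algebra 456 (2016), 190--206; arXiv:1507.03307.

\bibitem[M]{M} S. Miyashita, \emph{When do pseudo-Gorenstein rings become Gorenstein?},
arXiv:2502.01133.

\bibitem[S]{S} R. P. Stanley, \emph{On the Hilbert function of a graded Cohen--Macaulay
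domain}, J. Pure Appl. Algebra 73 (1991), 307--314.

\bibitem[Y]{Y} K. Yanagawa, \emph{Castelnuovo's Lemma and $h$-vectors of
Cohen--Macaulay homogeneous domains}, J. Pure Appl. Algebra 105 (1995), 107--116.

\end{thebibliography}

\end{document}
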